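\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\StdTab}{\mathsf{StdTab}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\fa}{\mathfrak{a}}
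\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title{$0$-Hecke analogues of Garsia--Procesi modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E10, 20C08, Secondary 05E05, 13A50}
\keywords{$0$-Hecke algebra, diagram modules, Garsia--Procesi modules, Tanisaki ideals, Hall--Littlewood functions}

\begin{abstract}
For every partition $\lambda$ of $n$, we construct a homogeneous ideal of the polynomial ring in $n$ variables that is stable under the $0$-Hecke algebra, and whose quotient has graded quasisymmetric characteristic equal to the graded Frobenius characteristic of the Garsia--Procesi module $R_\lambda$. This solves a problem of Huang and Rhoades (2018). The construction is valid over any field and extends to all of Griffin's rings $R_{n,\lambda,s}$. Our quotients are the fibers at $q=0$ of families that are free over $\Z[q]$. We determine the generic fibers using spaces of functions on finite point sets, which have diagram modules as limits.
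\end{abstract}

\maketitle

\section{Introduction}

The \emph{Garsia--Procesi module} $R_\lambda$ is the quotient of $\Q[x_1,\ldots,x_n]$ by the \emph{Tanisaki ideal} $I_\lambda$ of a partition $\lambda$ of $n$. It is the cohomology ring of a Springer fiber \cite{DP, Tanisaki}, and as a graded representation of the symmetric group $\mathfrak{S}_n$ its Frobenius characteristic is the modified Hall--Littlewood function $\widetilde{H}_\lambda(t)$ \cite{GP}. The case $\lambda=(1^n)$ is the coinvariant algebra. A second generalization of the coinvariant algebra, the ring $R_{n,k}$, was found by Haglund, Rhoades and Shimozono \cite{HRS} in their work on the Delta conjecture. Griffin \cite{Griffin} united the two families in rings $R_{n,\lambda,s}$, which are the cohomology rings of the $\Delta$-Springer varieties \cite{GLW}.

The \emph{$0$-Hecke algebra} $H_n(0)$ also acts on polynomials, by Demazure operators, and its modules have a \emph{quasisymmetric characteristic} \cite{DKLT} in place of the Frobenius characteristic. Huang \cite{Huang} proved that $I_\lambda$ is stable under $H_n(0)$ if and only if $\lambda$ is a hook, and that for hooks the two graded characteristics of $R_\lambda$ agree. Huang and Rhoades \cite{HR} then replaced the ideal of $R_{n,k}$ by an $H_n(0)$-stable ideal whose quotient has the correct graded characteristic. In the concluding section of \cite{HR} they posed the corresponding problem for Garsia--Procesi modules: given an arbitrary $\lambda$, define a homogeneous $H_n(0)$-stable ideal $J_\lambda$ whose quotient has graded quasisymmetric characteristic $\widetilde{H}_\lambda(t)$. To our knowledge, this has been done only for hooks.

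In this paper we solve the problem for all $\lambda$, over any field. Split the variables into consecutive groups whose sizes are the column lengths of $\lambda$ \emph{in increasing order}, and let $\fa_\lambda$ be the ideal generated by the elementary symmetric polynomials of each group. Our ideal is
\[J_\lambda=\{f : \pi_w f\in \fa_\lambda \mbox{ for all } w\in\mathfrak{S}_n\},\]
where the $\pi_w$ are the standard basis elements of $H_n(0)$. In fact we define an ideal $J_{n,\lambda,s}$ for each of Griffin's triples and each value $q$ of the Hecke parameter. The quotient has a monomial basis independent of $q$ (Theorem~\ref{thm:basis}), it is $R_{n,\lambda,s}$ at $q=1$ (Theorem~\ref{thm:qone}), and at $q=0$ it has the required characteristic (Theorem~\ref{thm:main}). The ideals of \cite{Huang} and \cite{HR} are special cases.

Our construction is related to the \emph{diagram modules} of Searles \cite{Searles}. A family of tableaux carries a $0$-Hecke action as soon as the boxes holding $i$ and $i+1$ decide whether an ascent $i$ can be swapped; this is \emph{ascent-compatibility}. Our tableaux satisfy a similar, algebraic condition. Each box is assigned a power of $q$, so that a swap is forbidden exactly when the ratio of the two powers is $q$. Tableaux then become points, the ratio condition makes the vanishing ideal of these points stable under $H_n(q)$, and the diagram module reappears as the limit at $q=0$ of the space of functions on the points. This bounds the dimension of our quotient from above and determines its ungraded characteristic. The matching lower bound comes from a recursion that holds for every $q$. The difficulty at $q=0$ is that the generators of the Hecke algebra are not invertible, so variables cannot be permuted freely. The increasing order of the columns is what overcomes this.

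Several of our tools come from earlier work. The passage from finite point sets to graded rings, the recursion on one variable and the monomial basis go back to Garsia and Procesi \cite{GP}, and were extended by Griffin \cite{Griffin}. At $q=1$, descriptions of $R_\lambda$ through products of coinvariant algebras appear in \cite{BG, CC}. Huang, Rhoades and Scrimshaw \cite{HRSc} used $q$-deformed point sets and Hall--Littlewood polynomials to obtain a Hecke analogue of $R_{n,k}$. The Hecke action on functions on tableaux is a form of the seminormal construction; see \cite{Ram}. Finally, Blasiak \cite{Blasiak} constructed a Hecke analogue of $R_\lambda$ from Kazhdan--Lusztig cells, over a ring in which the parameter is invertible. Our contribution is a definition that remains valid at $q=0$, and the proof that neither the dimension nor the characteristic changes there.

\section{Background}

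\subsection{Quasisymmetric functions and Hecke algebras}

Write $[n]=\{1,\ldots,n\}$. For a composition $\alpha\vDash n$, let $\Des(\alpha)\subseteq[n-1]$ be its set of proper partial sums, and let $\comp_n$ be the inverse of the map $\Des$. The monomial and fundamental quasisymmetric functions are related by
\[F_\beta=\sum_{\alpha\,:\,\Des(\beta)\subseteq\Des(\alpha)}M_\alpha .\]
For a word $a=a_1\cdots a_n$ of integers, set $\Des(a)=\{i: a_i>a_{i+1}\}$ and $|a|=a_1+\cdots+a_n$.

Let $\kk$ be a commutative ring with a chosen element $q$. The \emph{Hecke algebra} $H_n(q)$ is generated over $\kk$ by $\pi_1,\ldots,\pi_{n-1}$, subject to the braid relations and $\pi_i^2=(q-1)\pi_i+q$. It has a basis $\{\pi_w:w\in\mathfrak{S}_n\}$, where $\pi_w$ is the product of the generators along a reduced word for $w$. We write $A=\Z[q]$ and $\K=\Q(q)$; in these two rings $q$ is an indeterminate.

Over a field, the simple $H_n(0)$-modules ${\bf F}_\beta$ are one-dimensional and indexed by $\beta\vDash n$, with $\pi_i$ acting as $-1$ if $i\in\Des(\beta)$ and as $0$ otherwise \cite{Norton}. The \emph{quasisymmetric characteristic} $ch(\bN)$ of a finite-dimensional module $\bN$ is the sum of $F_\beta$ over its composition factors ${\bf F}_\beta$ \cite{DKLT}. For a graded module we put $ch_t(\bN)=\sum_d t^d\,ch(\bN_d)$. The graded Frobenius characteristic of a graded $\Q\mathfrak{S}_n$-module is denoted by $\grFrob$.

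Let $\mathfrak{S}_\alpha$ be the subgroup generated by the simple transpositions $s_i$ with $i\notin\Des(\alpha)$. If $[n]_q!=\prod_{i=1}^n(1+q+\cdots+q^{i-1})$ is invertible in $\kk$, then
\[\varepsilon_\alpha=\Big(\sum_{w\in\mathfrak{S}_\alpha}q^{\ell(w)}\Big)^{-1}\sum_{w\in\mathfrak{S}_\alpha}\pi_w\]
is an idempotent, and $\pi_i\varepsilon_\alpha=q\varepsilon_\alpha$ for $i\notin\Des(\alpha)$. These idempotents let us compare characteristics at different values of $q$.

\begin{lemma}\label{lem:rank}
Let $\alpha\vDash n$.
\begin{enumerate}
\item The rank of $\varepsilon_\alpha$ on a finite-dimensional $H_n(0)$-module is the coefficient of $M_\alpha$ in its quasisymmetric characteristic.
\item At $q=1$, the rank of $\varepsilon_\alpha$ on a finite-dimensional $\Q\mathfrak{S}_n$-module is the coefficient of $M_\alpha$ in its Frobenius characteristic.
\item An idempotent matrix over an integral domain has the same rank under every homomorphism from that domain to a field.
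\end{enumerate}
\end{lemma}
\begin{proof}
At $q=0$, the element $\varepsilon_\alpha$ acts on ${\bf F}_\beta$ as $1$ if $\Des(\beta)\subseteq\Des(\alpha)$. Otherwise it acts as $0$, since $\pi_i\varepsilon_\alpha=0$ for some $\pi_i$ acting as $-1$. The rank of an idempotent is additive on short exact sequences, so (1) follows. Part (2) is Frobenius reciprocity. For (3), neither the rank of $E$ nor the rank of $1-E$ can exceed its value over the fraction field, and the sum of the two ranks is constant.
\end{proof}

\subsection{The action on polynomials}

Let $\kk[\xx]=\kk[x_1,\ldots,x_n]$ and $\partial_i=(1-s_i)/(x_i-x_{i+1})$. The \emph{Demazure--Lusztig operators} \cite{Lusztig}
\begin{equation}\label{eqn:action}
\pi_if=qf+(x_{i+1}-qx_i)\,\partial_if
\end{equation}
define a degree-preserving action of $H_n(q)$ on $\kk[\xx]$. At $q=1$ we have $\pi_i=s_i$. At $q=0$ we have $\pi_if=\partial_i(x_if)-f$, which is the action used in \cite{Huang, HR}. A subspace is \emph{stable} if every $\pi_i$ preserves it. The operator $\pi_i$ is linear over the polynomials symmetric in $x_i$ and $x_{i+1}$, and the Leibniz rule for $\partial_i$ gives
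\begin{equation}\label{eqn:Leibniz}
\pi_i(gf)=s_i(g)\,\pi_i(f)+(1-q)\,x_{i+1}\,\partial_i(g)\,f .
\end{equation}

We write $e_d$ and $h_d$ for the elementary and complete symmetric polynomials. The one-row \emph{Hall--Littlewood polynomials} $P_d$, for $d\ge1$, are defined by
\begin{equation}\label{eqn:HL}
\prod_{l=1}^i\frac{1-qx_lu}{1-x_lu}=1+(1-q)\sum_{d\ge1}P_d(x_1,\ldots,x_i)\,u^d .
\end{equation}
For disjoint sets of variables $X$ and $Y$, it follows that
\begin{equation}\label{eqn:split}
P_d(X,Y)=P_d(X)+P_d(Y)+(1-q)\sum_{r=1}^{d-1}P_r(X)P_{d-r}(Y).
\end{equation}
Since $P_d(x_1)=x_1^d$, the polynomial $P_d$ has coefficients in $A$ and is monic of degree $d$ in each variable. At $q=0$ it equals $h_d$. We abbreviate $P_d^{(i)}=P_d(x_1,\ldots,x_i)$, with $P_d^{(0)}=0$.

\begin{lemma}\label{lem:HL}
For $d\ge 1$ and $1\le i<n$, we have $\pi_iP_d^{(i)}=P_d^{(i+1)}-P_d^{(i)}+qP_d^{(i-1)}$.
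\end{lemma}
\begin{proof}
We have $(\pi_i+1)f=\partial_i((x_i-qx_{i+1})f)$. Hence $(\pi_i+1)1=1+q$, and $(\pi_i+1)x_i^r=P_r(x_i,x_{i+1})$ for $r\ge1$. Expand $P_d^{(i)}$ by (\ref{eqn:split}) with $Y=\{x_i\}$, apply $\pi_i+1$, and compare with (\ref{eqn:split}) for $Y=\{x_i,x_{i+1}\}$. The result is $(\pi_i+1)P_d^{(i)}=P_d^{(i+1)}+qP_d^{(i-1)}$.
\end{proof}

\subsection{Diagram modules}

We recall what we need from \cite[Section 3]{Searles}. Let $D$ be a totally ordered set of $n$ boxes, and let $\StdTab(D)$ be a set of bijective fillings of $D$ by $[n]$. An entry $i<n$ of $T\in\StdTab(D)$ is a \emph{descent} if its box comes after the box of $i+1$, and an \emph{ascent} otherwise. Let $\Des(T)$ be the set of descents, and let $s_iT$ be $T$ with $i$ and $i+1$ exchanged. An ascent $i$ is \emph{attacking} if $s_iT\notin\StdTab(D)$. The family is \emph{ascent-compatible} if whether an ascent is attacking depends only on the two boxes involved.

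\begin{theorem}[\cite{Searles}]\label{thm:Searles}
If $\StdTab(D)$ is ascent-compatible, then the rule
\begin{equation}\label{eqn:diagram}
\pi_iT=\begin{cases}-T&\mbox{if $i$ is a descent of $T$}\\ 0&\mbox{if $i$ is an attacking ascent of $T$}\\ s_iT&\mbox{otherwise}\end{cases}
\end{equation}
makes its span an $H_n(0)$-module $\bN_{\StdTab(D)}$, and
\[ch(\bN_{\StdTab(D)})=\sum_{T\in\StdTab(D)}F_{\comp_n(\Des(T))}.\]
\end{theorem}

The matrices in (\ref{eqn:diagram}) are integral, and we take the span over $\Q$.

\subsection{Garsia--Procesi modules and their generalizations}

Throughout the paper, $s\ge1$ and $\lambda=(\lambda_1\ge\cdots\ge\lambda_s\ge0)$ is a partition of size $k\le n$. For $1\le m\le n$, put
\[p_m=\sum_{r=1}^s\max(\lambda_r-(n-m),0).\]
Let $I_{n,\lambda,s}\subseteq\Q[\xx]$ be the ideal generated by all $\mathfrak{S}_n$-translates of the polynomials
\begin{equation}\label{eqn:Tanisaki}
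x_1^s\qquad\mbox{and}\qquad e_d(x_1,\ldots,x_m)\quad\mbox{for } 1\le m\le n \mbox{ and } m-p_m<d\le m,
\end{equation}
and let $R_{n,\lambda,s}=\Q[\xx]/I_{n,\lambda,s}$. This ring is $R_\lambda$ when $k=n$, and it is $R_{n,k}$ when $\lambda=(1^k)$ and $s=k$.

\begin{theorem}[\cite{GP, Griffin}]\label{thm:Griffin}
The dimension of $R_{n,\lambda,s}$ is the number of words in $[s]^n$ in which each letter $r$ occurs at least $\lambda_r$ times. If $k=n$, then $\grFrob(R_{n,\lambda,s})=\widetilde{H}_\lambda(t)$.
\end{theorem}

\section{Stable ideals from diagrams}

In this section we turn families of tableaux into finite sets of points with stable vanishing ideals. We then apply this to the family that governs $R_{n,\lambda,s}$.

\subsection{Content functions}

\begin{definition}\label{def:content}
Let $c:D\to\Z$ be strictly increasing, and let $c_i(T)$ be the value of $c$ on the box of $T$ containing $i$. We call $c$ a \emph{content function} for $\StdTab(D)$ if, for all $T\in\StdTab(D)$ and all $i$,
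\[s_iT\notin\StdTab(D)\quad\mbox{if and only if}\quad c_{i+1}(T)=c_i(T)+1.\]
The \emph{point} of $T$ is then $v_T=(q^{c_1(T)},\ldots,q^{c_n(T)})\in\K^n$.
\end{definition}

A family with a content function is ascent-compatible. Let $\mathcal{O}\subset\K$ be the ring of rational functions that are regular at $q=0$.

\begin{proposition}\label{prop:points}
Suppose $\StdTab(D)$ has a content function, and let $I\subseteq\K[\xx]$ be the vanishing ideal of its points. Then $I$ is stable. Moreover, the $\mathcal{O}$-valued functions on these points form a stable lattice in $\K[\xx]/I$, whose reduction at $q=0$ is $\bN_{\StdTab(D)}$.
\end{proposition}
\begin{proof}
Fix $T$ and $i$, and let $e=c_{i+1}(T)-c_i(T)$, which is nonzero. By (\ref{eqn:action}),
\begin{equation}\label{eqn:evaluate}
(\pi_if)(v_T)=(q+b)f(v_T)-b\,f(v_{s_iT}),\qquad b=\frac{q^e-q}{1-q^e}.
\end{equation}
If $s_iT\notin\StdTab(D)$, then $e=1$ and $b=0$. So the right side involves only values of $f$ at points of the family, and $I$ is stable.

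The coefficient $b$ lies in $\mathcal{O}$. Its value at $q=0$ is $0$ if $e>0$ and $-1$ if $e<0$. Thus the $\mathcal{O}$-valued functions form a stable lattice. Modulo $q$, the right side of (\ref{eqn:evaluate}) is $0$ if $i$ is an ascent of $T$, and is $f(v_{s_iT})-f(v_T)$ if $i$ is a descent of $T$. On the indicator functions of the points, this is exactly the rule (\ref{eqn:diagram}).
\end{proof}

\subsection{Row-increasing tableaux}

For a sequence $\beta=(\beta_1,\ldots,\beta_s)$ of nonnegative integers with sum $n$, consider the diagram with boxes $(r,j)$, where $r\in[s]$ and $1\le j\le\beta_r$. Order the boxes lexicographically, and let $\Row(\beta)$ be the set of fillings that increase along each row. Exchanging $i$ and $i+1$ leaves this family exactly when they are neighbors in a row. Therefore $c(r,j)=(n+1)r+j$ is a content function.

Let $\Row(n,\lambda,s)$ be the union of the $\Row(\beta)$ over all $\beta$ with $\beta_r\ge\lambda_r$ for every $r$. Let $\bN_{n,\lambda,s}$ be the direct sum of the corresponding diagram modules. The \emph{row word} of a tableau $T$ is the word $w$ in which $w_i$ is the row containing $i$. Row words identify $\Row(n,\lambda,s)$ with the words of Theorem~\ref{thm:Griffin}, and $\Des(T)=\Des(w)$.

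The points $v_T$ for $T\in\Row(n,\lambda,s)$ are distinct. Let $\mathcal{I}\subseteq\K[\xx]$ be their vanishing ideal. For an ideal $I$, let $\gr\,I$ be the ideal spanned by the top-degree forms of its elements. Then $\K[\xx]/\gr\,I$ is the associated graded ring of $\K[\xx]/I$ under the filtration by degree.

\begin{corollary}\label{cor:generic}
The ideal $\gr\,\mathcal{I}$ is stable. For $\alpha\vDash n$, the rank of $\varepsilon_\alpha$ on $\K[\xx]/\gr\,\mathcal{I}$ is the number of $T\in\Row(n,\lambda,s)$ with $\Des(T)\subseteq\Des(\alpha)$. In particular, this quotient has dimension $|\Row(n,\lambda,s)|$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:points}, $\mathcal{I}$ is an intersection of stable ideals. Since the action preserves degree, $\gr\,\mathcal{I}$ is stable, and $\varepsilon_\alpha$ has the same rank on $\K[\xx]/\gr\,\mathcal{I}$ as on $\K[\xx]/\mathcal{I}$. Now $[n]_q!$ is a unit of $\mathcal{O}$. By Proposition~\ref{prop:points} and Lemma~\ref{lem:rank}(3), this rank equals the rank of $\varepsilon_\alpha$ on $\bN_{n,\lambda,s}$, which is computed by Theorem~\ref{thm:Searles} and Lemma~\ref{lem:rank}(1). The last statement is the case $\alpha=(1^n)$.
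\end{proof}

\begin{lemma}\label{lem:relations}
The ideal $\gr\,\mathcal{I}$ contains $P_s^{(i)}$ for all $i\in[n]$, and contains all the polynomials (\ref{eqn:Tanisaki}).
\end{lemma}
\begin{proof}
Let $z_r=q^{c(r,1)}$, so that the boxes of row $r$ contribute the coordinates $z_r,qz_r,q^2z_r,\ldots$. Suppose $m_r$ of the entries $1,\ldots,i$ lie in row $r$ of $T$. At the point $v_T$, the product (\ref{eqn:HL}) telescopes along each row, giving
\[\prod_{r=1}^s(1-z_ru)\prod_{l=1}^i\frac{1-qx_lu}{1-x_lu}=\prod_{r=1}^s(1-q^{m_r}z_ru).\]
The coefficient of $u^s$ on the right is $(-1)^sq^iz_1\cdots z_s$, which does not depend on $T$. The coefficient of $u^s$ on the left is a polynomial with top-degree form $(1-q)P_s^{(i)}$. Hence $P_s^{(i)}\in\gr\,\mathcal{I}$. The case $i=1$ gives $x_1^s$.

In any $T\in\Row(n,\lambda,s)$, the entries $1,\ldots,m$ occupy every box $(r,j)$ with $j\le\lambda_r-(n-m)$. There are $p_m$ such boxes. So there is a fixed $G(u)\in\K[u]$ of degree $p_m$, with constant term $1$, that divides $\prod_{l\le m}(1-x_lu)$ at every point $v_T$. For $m-p_m<d\le m$, the coefficient of $u^d$ in the power series $G(u)^{-1}\prod_{l\le m}(1-x_lu)$ therefore lies in $\mathcal{I}$. Its top-degree form is $\pm e_d(x_1,\ldots,x_m)$.
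\end{proof}

\section{Hecke analogues of Tanisaki ideals}

We now define our ideals over an arbitrary pair $(\kk,q)$, and prove that their quotients have a basis that does not depend on this pair.

\subsection{Construction of the ideals}

Let $\gamma_1\le\gamma_2\le\cdots\le\gamma_{\lambda_1}$ be the column lengths of $\lambda$, listed in increasing order. Divide $[k]$ from left to right into intervals $C_1,C_2,\ldots$ with $|C_j|=\gamma_j$.

\begin{definition}\label{def:J}
Let $\fa_{n,\lambda,s}\subseteq\kk[\xx]$ be the ideal generated by
\begin{enumerate}
\item $e_d(x_i:i\in C_j)$, for all $j$ and all $1\le d\le\gamma_j$, and
\item $P_s^{(i)}$, for $k<i\le n$.
\end{enumerate}
Define
\[J_{n,\lambda,s}=\{f\in\kk[\xx]:\pi_wf\in\fa_{n,\lambda,s}\mbox{ for all }w\in\mathfrak{S}_n\}\]
and $\bS_{n,\lambda,s}=\kk[\xx]/J_{n,\lambda,s}$. When $k=n$ these do not depend on $s$, and we write $\fa_\lambda$, $J_\lambda$ and $\bS_\lambda$.
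\end{definition}

When the triple is fixed we write simply $\fa$ and $J$, or $\fa_\kk$ and $J_\kk$ to indicate the ground ring.

\begin{lemma}\label{lem:largest}
The set $J$ is a homogeneous stable ideal, and it contains every stable ideal contained in $\fa$.
\end{lemma}
\begin{proof}
The elements $\pi_w$ span $H_n(q)$, so $J$ is stable and contains every stable subspace of $\fa$. It is homogeneous because $\fa$ is. Repeated use of (\ref{eqn:Leibniz}) expresses $\pi_w(gf)$ as a $\kk[\xx]$-linear combination of the $\pi_{w'}f$, so $J$ is an ideal.
\end{proof}

\begin{remark}\label{rem:order}
The order of the columns is essential. For $\lambda=(2,1)$, the decreasing order would give the ideal $(x_1+x_2,\,x_1x_2,\,x_3)$. Its part of degree $1$ is stable at $q=0$. The resulting quotient would thus have dimension $1$ in degree $1$, whereas $R_{(2,1)}$ has dimension $2$ in that degree.
\end{remark}

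\begin{lemma}\label{lem:a}
The ideal $\fa$ has the following properties.
\begin{enumerate}
\item The quotient $\kk[\xx]/\fa$ is free over $\kk$, of rank $s^{n-k}\prod_j\gamma_j!$. A basis consists of the monomials $x^b$ such that $b_i\le|\{l\in C_j:l>i\}|$ for $i\in C_j$, and $b_i<s$ for $i>k$.
\item If $p=\gamma_1+\cdots+\gamma_j$ for some $j\ge0$, then $P_d^{(i)}\equiv P_d(x_{p+1},\ldots,x_i)$ modulo $\fa$ for all $i\ge p$ and $d\ge 1$.
\item If $i\in C_j$ and $d\ge\gamma_j$, then $P_d^{(i)}\in\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): It is classical that the elementary symmetric polynomials in $y_1,\ldots,y_\gamma$ generate the same ideal over $\Z$ as the polynomials $h_{\gamma-l+1}(y_1,\ldots,y_l)$ for $1\le l\le\gamma$. So $\fa$ has $n$ generators, of which the $i$th involves only $x_1,\ldots,x_i$ and is monic in $x_i$. The stated basis is read off from their degrees.

(2): Each $P_r^{(p)}$ is symmetric in the variables of each of $C_1,\ldots,C_j$ and has no constant term, so it lies in $\fa$. Now apply (\ref{eqn:split}).

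(3): Let $y_1,\ldots,y_\gamma$ be the variables of $C_j$. The ideal generated by their elementary symmetric polynomials contains $y_1^\gamma$, and hence $y_1^d$. It is preserved by each $\pi_l$ with $l,l+1\in C_j$. By Lemma~\ref{lem:HL} and induction, it contains $P_d(y_1,\ldots,y_l)$ for all $l\le\gamma$. The claim now follows from (2).
\end{proof}

\begin{proposition}\label{prop:upper}
Over $\K$, we have $\gr\,\mathcal{I}\subseteq J_\K$.
\end{proposition}
\begin{proof}
Let $Y$ be the set of tableaux whose row word restricts on each $C_j$ to a permutation of $[\gamma_j]$, and has arbitrary letters from $[s]$ in positions $k+1,\ldots,n$. The letter $r$ occurs exactly $\lambda_r$ times in the first $k$ positions, so $Y\subseteq\Row(n,\lambda,s)$. Let $\mathcal{I}_Y\supseteq\mathcal{I}$ be the vanishing ideal of the points of $Y$.

The set of boxes occupied by the entries in $C_j$ is the same for all $T\in Y$. Hence $e_d(x_i:i\in C_j)$ is constant on the points of $Y$, and lies in $\gr\,\mathcal{I}_Y$. Together with Lemma~\ref{lem:relations}, this gives $\fa_\K\subseteq\gr\,\mathcal{I}_Y$. Both ideals have codimension $|Y|=s^{n-k}\prod_j\gamma_j!$, so they are equal. Thus $\gr\,\mathcal{I}$ is a stable ideal contained in $\fa_\K$, and Lemma~\ref{lem:largest} applies.
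\end{proof}

\subsection{A recursion for every value of $q$}

At $q=0$, the Hecke algebra contains no operator that simply moves $x_1$ to a later position. The next lemma provides a substitute for polynomials divisible by a power of $x_1$.

\begin{lemma}\label{lem:move}
Let $d\ge1$, $0\le p<n$ and $g\in\kk[\xx]$. Then
\[\pi_p\cdots\pi_1(x_1^dg)\equiv P_d^{(p+1)}\cdot s_p\cdots s_1(g)\]
modulo the ideal $L_p=(P_d^{(1)},\ldots,P_d^{(p)})$.
\end{lemma}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. For $p\ge1$, write $\pi_{p-1}\cdots\pi_1(x_1^dg)=g'P_d^{(p)}+f$, where $g'=s_{p-1}\cdots s_1(g)$ and $f\in L_{p-1}$. The generators of $L_{p-1}$ involve neither $x_p$ nor $x_{p+1}$, so $\pi_pf\in L_{p-1}$. By (\ref{eqn:Leibniz}) and Lemma~\ref{lem:HL},
\[\pi_p(g'P_d^{(p)})\equiv s_p(g')\,\pi_pP_d^{(p)}\equiv s_p(g')\,P_d^{(p+1)}\]
modulo $L_p$.
\end{proof}

For $0\le j<s$, define a partition $\lambda^{(j)}$ as follows. If $\lambda_{j+1}>0$, subtract $1$ from this part and sort the parts into decreasing order. If $\lambda_{j+1}=0$, set $\lambda^{(j)}=\lambda$.

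\begin{proposition}\label{prop:recursion}
Let $0\le j<s$, and suppose $|\lambda^{(j)}|\le n-1$. Let $g\in\kk[x_2,\ldots,x_n]$ and $f'\in\kk[\xx]$. If
\[f=x_1^jg+x_1^{j+1}f'\in J_{n,\lambda,s},\]
then $g$ lies in the ideal $J_{n-1,\lambda^{(j)},s}$, formed in the variables $x_2,\ldots,x_n$.
\end{proposition}
\begin{proof}
The operators $\pi_2,\ldots,\pi_{n-1}$ preserve $J_{n,\lambda,s}$ and commute with multiplication by $x_1$. It therefore suffices to prove that $g\in\fa_{n-1,\lambda^{(j)},s}$.

Let $h$ be the number of $r\in[s]$ with $\lambda_r\ge\lambda_{j+1}$. Then $h\ge j+1$ and $\lambda^{(h-1)}=\lambda^{(j)}$. After multiplying $f$ by $x_1^{h-1-j}$, we may assume $j=h-1$. We define an integer $p$ in two cases.
\begin{enumerate}
\item If $\lambda_h>0$, then $\lambda$ has a column of length $h$, and $\lambda^{(j)}$ is obtained by shortening one such column. Let $p+1$ be the smallest element of the \emph{first} of the intervals $C_1,C_2,\ldots$ that has size $h$.
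\item If $\lambda_h=0$, then $h=s$, $\lambda^{(j)}=\lambda$ and $k<n$. Let $p=k$.
\end{enumerate}
In both cases, $[p]$ is a union of intervals $C_l$ of size at most $h-1$. In (1) this is because the sizes increase, and in (2) it is because $\lambda_s=0$. By Lemma~\ref{lem:a}(3), and by Definition~\ref{def:J}(2) when $i=k+1$, we have
\begin{equation}\label{eqn:vanish}
P_{h-1}^{(i)}\in\fa\ \mbox{ for }1\le i\le p,\qquad P_h^{(i)}\in\fa\ \mbox{ for }1\le i\le p+1.
\end{equation}
Note that if $h=1$ then $p=0$, and the first assertion is empty.

Put $y=x_{p+1}$ and $\tilde g=s_p\cdots s_1(g)=g(x_1,\ldots,x_p,x_{p+2},\ldots,x_n)$. By Lemma~\ref{lem:move} with $d=h$ and (\ref{eqn:vanish}),
\[\pi_p\cdots\pi_1(x_1^hf')\in\fa.\]
By Lemma~\ref{lem:move} with $d=h-1$, (\ref{eqn:vanish}) and Lemma~\ref{lem:a}(2),
\[\pi_p\cdots\pi_1(x_1^{h-1}g)\equiv y^{h-1}\tilde g\pmod{\fa};\]
this congruence is trivial if $h=1$. Since $f\in J_{n,\lambda,s}$, we have $\pi_p\cdots\pi_1f\in\fa$. We conclude that $y^{h-1}\tilde g\in\fa$.

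Let $M=\kk[\xx]/\fa$, and let $U\subseteq M$ be the span of those basis monomials of Lemma~\ref{lem:a}(1) that do not involve $y$. Every element of $M$ has a unique expression $u_0+yu_1+\cdots+y^{h-1}u_{h-1}$ with all $u_r\in U$. Also $y^h\equiv P_h^{(p+1)}$, so $y^h=0$ in $M$. Hence an element annihilated by $y^{h-1}$ has $u_0=0$, and so lies in $yM$. This shows that $\tilde g\in\fa+(y)$.

Finally, set $y=0$ in the generators of $\fa$. In case (1), one interval of size $h$ becomes an interval of size $h-1$, and the sizes remain in increasing order. In case (2), the generator $P_s^{(k+1)}$ becomes $P_s^{(k)}$, which lies in the ideal generated by the polynomials in Definition~\ref{def:J}(1). In both cases we obtain the ideal $\fa_{n-1,\lambda^{(j)},s}$ in the variables $x_1,\ldots,x_p,x_{p+2},\ldots,x_n$. As $\tilde g$ does not involve $y$, it lies in this ideal. Renaming the variables completes the proof.
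\end{proof}

\subsection{A monomial basis}

\begin{definition}
Let $\Code(n,\lambda,s)$ be the set of words $a\in\{0,\ldots,s-1\}^n$ such that applying the operations $\mu\mapsto\mu^{(a_1)},\ldots,\mu\mapsto\mu^{(a_n)}$ in this order takes $\lambda$ to the zero partition.
\end{definition}

\begin{example}\label{ex:codes}
For $n=4$, $s=2$ and $\lambda=(2,2)$, the codes are
\[0000,\quad 1000,\quad 0100,\quad 0010,\quad 1100,\quad 1010.\]
For instance, $1010$ gives $(2,2)\mapsto(2,1)\mapsto(1,1)\mapsto(1,0)\mapsto(0,0)$.
\end{example}

\begin{lemma}\label{lem:count}
For every $\alpha\vDash n$, the number of $a\in\Code(n,\lambda,s)$ with $\Des(a)\subseteq\Des(\alpha)$ equals the number of $T\in\Row(n,\lambda,s)$ with $\Des(T)\subseteq\Des(\alpha)$. In particular, $|\Code(n,\lambda,s)|=|\Row(n,\lambda,s)|$.
\end{lemma}
\begin{proof}
We encode a word $w\in[s]^n$ by reading it from left to right while maintaining an ordered list of the $s$ letters, each carrying a \emph{demand}. Initially the list is $1,\ldots,s$, and $r$ has demand $\lambda_r$. On reading $w_i$, let $a_i$ be the number of letters preceding $w_i$ in the list. If the demand of $w_i$ is positive, move $w_i$ to the end of the run of letters having that demand, and then lower its demand by $1$.

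The demands remain weakly decreasing along the list, and step $i$ changes their sequence from $\mu$ to $\mu^{(a_i)}$. The map $w\mapsto a$ is a bijection $[s]^n\to\{0,\ldots,s-1\}^n$. The final demands all vanish exactly when each $r$ occurs at least $\lambda_r$ times in $w$. So this map restricts to a bijection from row words to codes.

Cut $[n]$ into intervals of sizes $\alpha_1,\alpha_2,\ldots$. Fix one interval, the part of $w$ preceding it, and the multiset of letters to be used in it. We claim that exactly one ordering of this multiset makes $a$ weakly increasing on the interval. Observe that step $i$ does not disturb the first $a_i$ places of the list. If at each step we use the earliest letter in the list that is still required, then all letters still required lie outside those places, and $a$ weakly increases. If instead we pass over a required letter, then that letter keeps its place for as long as $a$ weakly increases, and using it creates a descent. This proves the claim.

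Consequently, both numbers in the statement count the sequences of multisets of sizes $\alpha_1,\alpha_2,\ldots$ from $[s]$ in which each $r$ occurs at least $\lambda_r$ times in total.
\end{proof}

The \emph{first exponent} of a nonzero polynomial is the lexicographically smallest $a$ such that $x^a=x_1^{a_1}\cdots x_n^{a_n}$ occurs in it.

\begin{lemma}\label{lem:independent}
Over any $(\kk,q)$, the first exponent of a nonzero element of $J_{n,\lambda,s}$ is not in $\Code(n,\lambda,s)$. Hence polynomials whose first exponents are distinct codes, each occurring with coefficient $1$, are linearly independent in $\bS_{n,\lambda,s}$.
\end{lemma}
\begin{proof}
We use induction on $n$; for $n=0$ the ideal is zero. Suppose $f\in J_{n,\lambda,s}$ has as its first exponent a code $a$. Then $a_2\cdots a_n\in\Code(n-1,\lambda^{(a_1)},s)$, and in particular $|\lambda^{(a_1)}|\le n-1$. The coefficient $g$ of $x_1^{a_1}$ in $f$ has first exponent $a_2\cdots a_n$. By Proposition~\ref{prop:recursion}, $g\in J_{n-1,\lambda^{(a_1)},s}$, contrary to the inductive hypothesis. For the second statement, a nontrivial linear combination of such polynomials is nonzero, and its first exponent is a code.
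\end{proof}

\begin{theorem}\label{thm:basis}
For every commutative ring $\kk$ and every $q\in\kk$, the monomials $x^a$ with $a\in\Code(n,\lambda,s)$ form a $\kk$-basis of $\bS_{n,\lambda,s}$. The ideal $J_\kk$ is spanned over $\kk$ by the image of $J_A$, and $J_A=A[\xx]\cap\gr\,\mathcal{I}$.
\end{theorem}
\begin{proof}
The monomials are independent over every $\kk$ by Lemma~\ref{lem:independent}. By Corollary~\ref{cor:generic} and Lemma~\ref{lem:count}, their number is the codimension of $\gr\,\mathcal{I}$. Proposition~\ref{prop:upper} then shows that $J_\K=\gr\,\mathcal{I}$ and that they form a basis over $\K$. Since $A[\xx]/\fa_A$ is free over $A$, we have $\fa_\K\cap A[\xx]=\fa_A$. Therefore $J_\K\cap A[\xx]=J_A$.

Let $f\in A[\xx]$. Expanding $f$ in the basis over $\K$ and clearing denominators, we find $c\ne0$ and coefficients $c_a$ in $A$ with
\[cf-\sum_{a}c_ax^a\in J_A,\]
where $a$ runs over the codes. Any homomorphism $A\to\kk$ respecting $q$ carries $J_A$ into $J_\kk$. Taking $\kk=A/(c)$ and using independence over this ring, we see that $c$ divides every $c_a$. Thus $f-\sum_a(c_a/c)x^a\in J_\K\cap A[\xx]=J_A$, and the monomials span over $A$.

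It follows that for any $\kk$, the module $\kk[\xx]$ is the sum of the span of these monomials and the span of the image of $J_A$. The latter is contained in $J_\kk$, which meets the former only in zero. This proves the remaining assertions.
\end{proof}

\section{Characteristics of the modules}

By Theorem~\ref{thm:basis}, every $\bS_{n,\lambda,s}$ is obtained by specializing a single graded $H_n(q)$-module that is free over $A$. We first identify the specialization at $q=1$, and then compute the characteristic at $q=0$.

\begin{theorem}\label{thm:qone}
For every $(\kk,q)$, the ideal $J_{n,\lambda,s}$ contains $P_s^{(1)},\ldots,P_s^{(n)}$ and the polynomials (\ref{eqn:Tanisaki}). For $\kk=\Q$ and $q=1$, it equals $I_{n,\lambda,s}$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:relations} and Theorem~\ref{thm:basis}. At $q=1$ the ideal is $\mathfrak{S}_n$-stable, so it contains $I_{n,\lambda,s}$. The two ideals have the same codimension, by Theorem~\ref{thm:Griffin}, Lemma~\ref{lem:count} and Theorem~\ref{thm:basis}.
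\end{proof}

The case $k=n$ of the next theorem solves the problem of Huang and Rhoades.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and let $q=0$. Then $J_{n,\lambda,s}$ is a homogeneous $H_n(0)$-stable ideal of $\F[\xx]$, and
\[ch_t(\bS_{n,\lambda,s})=\sum_{a\in\Code(n,\lambda,s)}t^{|a|}F_{\comp_n(\Des(a))}=\grFrob(R_{n,\lambda,s}).\]
In particular, $ch_t(\bS_\lambda)=\widetilde{H}_\lambda(t)$ for every partition $\lambda$ of $n$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:largest}. Fix $\alpha\vDash n$, and let $B$ be the integral domain obtained from $A$ by inverting $[n]_q!$. By Theorem~\ref{thm:basis}, $\varepsilon_\alpha$ acts on the degree $d$ part of $\bS_{n,\lambda,s}$ over $B$ by an idempotent matrix. The ring $B$ maps to $\K$, to $\F$ with $q\mapsto0$, and to $\Q$ with $q\mapsto1$. By Lemma~\ref{lem:rank}(3), the matrix has the same rank $r_d$ in all three cases. By Lemma~\ref{lem:rank}(1), (2) and Theorem~\ref{thm:qone}, $r_d$ is the coefficient of $t^dM_\alpha$ in both $ch_t(\bS_{n,\lambda,s})$ and $\grFrob(R_{n,\lambda,s})$. Hence these two characteristics are equal.

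The coefficient of $t^dM_\alpha$ in the middle expression is the number $r'_d$ of codes $a$ with $|a|=d$ and $\Des(a)\subseteq\Des(\alpha)$. For such a code, let $f_a$ be the sum of the distinct monomials in the $\mathfrak{S}_\alpha$-orbit of $x^a$. Since $f_a$ is $\mathfrak{S}_\alpha$-invariant, (\ref{eqn:action}) gives $\varepsilon_\alpha f_a=f_a$. Since $a$ weakly increases on each interval of $\alpha$, the first exponent of $f_a$ is $a$. By Lemma~\ref{lem:independent}, the $f_a$ are independent in $\bS_{n,\lambda,s}$, and so $r_d\ge r'_d$.

On the other hand, $J_\K=\gr\,\mathcal{I}$. So Corollary~\ref{cor:generic} and Lemma~\ref{lem:count} give $\sum_dr_d=\sum_dr'_d$. Therefore $r_d=r'_d$ for all $d$. The last statement follows from Theorem~\ref{thm:Griffin}.
\end{proof}

\begin{example}
Let $\lambda=(2,2)$, the smallest partition that is not a hook, and let $q=0$. By Theorem~\ref{thm:qone} with $s=2$, the ideal $J_\lambda$ contains
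\begin{gather*}
x_1^2,\qquad h_2(x_1,x_2),\qquad h_2(x_1,x_2,x_3),\\
e_1(x_1,x_2,x_3,x_4),\qquad e_2(x_1,x_2,x_3),\qquad e_3(x_1,x_2,x_3).
\end{gather*}
Modulo these polynomials, the ring is spanned by $1,x_1,x_2,x_3,x_1x_2,x_1x_3$, so they generate $J_\lambda$. Here $x_2^2=-x_1x_2\ne0$ in $\bS_\lambda$, although $x_2^2$ lies in the Tanisaki ideal. Using Example~\ref{ex:codes}, we obtain
\begin{align*}
ch_t(\bS_\lambda)&=F_{(4)}+t\,(F_{(1,3)}+F_{(2,2)}+F_{(3,1)})+t^2(F_{(2,2)}+F_{(1,2,1)})\\
&=s_{(4)}+t\,s_{(3,1)}+t^2s_{(2,2)}.
\end{align*}
In degree $2$, the element $x_1x_2+x_1x_3$ spans a submodule isomorphic to ${\bf F}_{(1,2,1)}$, and the quotient is ${\bf F}_{(2,2)}$.
\end{example}

\begin{remark}
The modules $\bS_{n,\lambda,s}$ and $\bN_{n,\lambda,s}$ have the same composition factors, by Theorem~\ref{thm:main} and Lemma~\ref{lem:count}. Unlike the coinvariant algebra, however, $\bS_\lambda$ is not a projective $H_n(0)$-module when $\lambda$ is not a hook. Its top graded piece is a direct summand whose characteristic is the Schur function $s_\lambda$. The characteristic of a projective module is a sum of ribbon Schur functions \cite{KT}, and every ribbon Schur function has a constituent of hook shape.
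\end{remark}

As with diagram modules, one may induce to the $0$-Hecke-Clifford algebra $HCl_n(0)$. Bergeron, Hivert and Thibon \cite{BHT} showed that the supermodule induced from ${\bf F}_\beta$ has peak characteristic equal to the peak function $K_{\comp_n(\Peak(\Des(\beta)))}$, where $\Peak(X)=\{i\in X:i>1\mbox{ and }i-1\notin X\}$.

\begin{corollary}
Over $\mathbb{C}$, the $HCl_n(0)$-supermodule induced from $\bS_{n,\lambda,s}$ has graded peak characteristic
\[\sum_{a\in\Code(n,\lambda,s)}t^{|a|}K_{\comp_n(\Peak(\Des(a)))}.\]
\end{corollary}
\begin{proof}
Induction is exact, since $HCl_n(0)$ is free over $H_n(0)$. Apply it to a composition series of each graded piece, and use Theorem~\ref{thm:main}.
\end{proof}

\section{Connections to known ideals}

In this section we show that the earlier $0$-Hecke quotients are instances of our construction, and that the containments among Tanisaki ideals persist for every $q$.

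Huang and Rhoades \cite{HR} studied the ideal $J_{n,k}\subseteq\F[\xx]$ generated by $h_k(x_1,\ldots,x_i)$ for $i\in[n]$ and $e_d(x_1,\ldots,x_n)$ for $n-k<d\le n$. They proved that its codimension is the number of ordered set partitions of $[n]$ with $k$ blocks.

\begin{proposition}
Let $q=0$.
\begin{enumerate}
\item Over any field, $J_{n,(1^k),k}=J_{n,k}$.
\item Over $\Q$, if $\lambda$ is a hook of size $n$, then $J_\lambda=I_\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), Theorem~\ref{thm:qone} gives $J_{n,k}\subseteq J_{n,(1^k),k}$, and the codimensions agree by Lemma~\ref{lem:count} and Theorem~\ref{thm:basis}. For (2), note that $\fa_\lambda$ does not depend on $q$, so $I_\lambda\subseteq\fa_\lambda$ by Theorem~\ref{thm:qone}. The ideal $I_\lambda$ is $H_n(0)$-stable \cite{Huang}, so it lies in $J_\lambda$ by Lemma~\ref{lem:largest}. Again the codimensions agree.
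\end{proof}

\begin{proposition}\label{prop:tower}
Over $\K$, the ideal $J_{n,\lambda,s}$ is generated by the images of the polynomials (\ref{eqn:Tanisaki}) under the $\pi_w$. Consequently, if $|\lambda|=|\mu|$ and $\lambda\le\mu$ in dominance order, then $J_{n,\lambda,s}\subseteq J_{n,\mu,s}$ over every $(\kk,q)$.
\end{proposition}
\begin{proof}
Let $J'\subseteq J_\K$ be the ideal generated by these images. Each graded piece of $J'$ is the column space of a matrix over $A$. At $q=1$, the column space over $\Q$ of the same matrix is the corresponding piece of $I_{n,\lambda,s}$. Rank cannot increase under specialization, and $I_{n,\lambda,s}$ has the same graded dimension as $J_\K$ by Theorems~\ref{thm:basis} and~\ref{thm:qone}. Hence $J'=J_\K$.

If $\lambda\le\mu$, then each $p_m$ for $\lambda$ is at most the corresponding number for $\mu$. So the polynomials (\ref{eqn:Tanisaki}) for $\lambda$ are among those for $\mu$. This gives the containment over $\K$, and Theorem~\ref{thm:basis} transfers it to $A$ and then to $\kk$.
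\end{proof}

\section{Future directions}

Our results leave several questions open.

\subsection{Generators}
The ideal $J_{n,\lambda,s}$ is defined by explicit linear conditions, and Theorem~\ref{thm:basis} gives a basis of its quotient. Proposition~\ref{prop:tower} gives generators only for generic $q$, and we have not found a closed-form generating set at $q=0$ in general. Is there one consisting of flagged Schur polynomials?

\subsection{Module structure}
Theorem~\ref{thm:main} determines the composition factors in each degree. The following finer questions are natural.
\begin{enumerate}
\item What are the indecomposable summands of $\bS_{n,\lambda,s}$ at $q=0$?
\item Is each of these summands a diagram module?
\item Proposition~\ref{prop:points} applies to other families, such as standard tableaux of skew shape. Do the resulting graded rings also have a description that remains valid at $q=0$?
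\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} N. Bergeron and A. M. Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. \textbf{138} (1992), 51--86.

\bibitem{BHT} N. Bergeron, F. Hivert and J.-Y. Thibon, \emph{The peak algebra and the Hecke--Clifford algebras at $q=0$}, J. Combin. Theory Ser. A \textbf{107} (2004), 1--19.

\bibitem{Blasiak} J. Blasiak, \emph{Cyclage, catabolism, and the affine Hecke algebra}, Adv. Math. \textbf{228} (2011), 2292--2351.

\bibitem{CC} E. Carlsson and R. Chou, \emph{A descent basis for the Garsia--Procesi module}, Adv. Math. \textbf{457} (2024).

\bibitem{DP} C. De Concini and C. Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. \textbf{64} (1981), 203--219.

\bibitem{DKLT} G. Duchamp, D. Krob, B. Leclerc and J.-Y. Thibon, \emph{Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives et alg\`ebres de Hecke \`a $q=0$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 107--112.

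\bibitem{GP} A. M. Garsia and C. Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem{Griffin} S. T. Griffin, \emph{Ordered set partitions, Garsia--Procesi modules, and rank varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2609--2660.

\bibitem{GLW} S. T. Griffin, J. Levinson and A. Woo, \emph{Springer fibers and the Delta conjecture at $t=0$}, Adv. Math. \textbf{439} (2024).

\bibitem{HRS} J. Haglund, B. Rhoades and M. Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta conjecture}, Adv. Math. \textbf{329} (2018), 851--915.

\bibitem{Huang} J. Huang, \emph{$0$-Hecke algebra actions on coinvariants and flags}, J. Algebraic Combin. \textbf{40} (2014), 245--278.

\bibitem{HR} J. Huang and B. Rhoades, \emph{Ordered set partitions and the $0$-Hecke algebra}, Algebr. Comb. \textbf{1} (2018), 47--80.

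\bibitem{HRSc} J. Huang, B. Rhoades and T. Scrimshaw, \emph{Hall--Littlewood polynomials and a Hecke action on ordered set partitions}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1839--1850.

\bibitem{KT} D. Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. \textbf{6} (1997), 339--376.

\bibitem{Lusztig} G. Lusztig, \emph{Equivariant $K$-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. \textbf{94} (1985), 337--342.

\bibitem{Norton} P. N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

\bibitem{Ram} A. Ram, \emph{Affine Hecke algebras and generalized standard Young tableaux}, J. Algebra \textbf{260} (2003), 367--415.

\bibitem{Searles} D. Searles, \emph{Diagram supermodules for $0$-Hecke-Clifford algebras}, arXiv:2202.12022.

\bibitem{Tanisaki} T. Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. \textbf{34} (1982), 575--585.

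\end{thebibliography}

\end{document}
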